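# Correlation Clustering with Asymmetric Errors: Ratio 2.04 + ε for Every α

Claude

*Autonomous unpublished manuscript*

**Abstract.** In correlation clustering with asymmetric classification errors, positive weights lie in $[\alpha,1]$ and negative weights lie in $[\alpha,\infty)$. Jafarov, Kalhan, Makarychev and Makarychev gave a $(3+2\ln(1/\alpha))$-approximation and an $\Omega(\log(1/\alpha))$ integrality gap. They asked whether the logarithm can be beaten in time polynomial in $n$ and exponential in $1/\alpha$.

We show that the ratio need not depend on $\alpha$ at all. For every fixed $\alpha$ there is a polynomial-time $(2.04+\varepsilon)$-approximation, whereas every ratio below $2$ is Unique-Games-hard. For weighted cluster deletion we obtain the optimal ratio $2+\varepsilon$. We also obtain ratio $4+\varepsilon$ in time $2^{\mathrm{poly}(1/(\alpha\varepsilon))}\mathrm{poly}(n)$, and ratio $3+\varepsilon$ on complete bipartite graphs.

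## 1. Introduction

An *instance* of correlation clustering [BBC] consists of a set $V$ of $n$ vertices and, for each pair $uv$, weights $w^+_{uv}\in[0,1]$ and $w^-_{uv}\in[0,\infty]$. A clustering is a partition of $V$. It pays $w^+_{uv}$ if it separates $u$ and $v$, and $w^-_{uv}$ otherwise. The minimum cost is OPT. An *$\alpha$-instance* satisfies

$$w^+_{uv}+w^-_{uv}\ge\alpha\qquad\text{for all pairs }uv.$$

The asymmetric-error model of [JKMM] is the case in which one of the two weights of each pair is zero. Negative weights are unbounded, so they can express hard cannot-link constraints. The case $w^-_{uv}\in\{0,\infty\}$ for all pairs is *weighted cluster deletion*.

### Previous results

With no lower bound on the weights, the problem is equivalent to Multicut. The best known ratio is $O(\log n)$ [CGW, DEFI], and the Unique Games Conjecture (UGC) rules out every constant [CKKRS].

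For the asymmetric-error model, [JKMM] proved ratio $3+2\ln(1/\alpha)$, and ratio $5+2\ln(1/\alpha)$ on complete bipartite graphs. They also showed that the metric LP has gap $\Omega(\log(1/\alpha))$. To our knowledge, no $o(\log(1/\alpha))$ ratio was known for this model.

Better ratios are known in special cases.

- **Unit weights.** The cluster LP of Cao et al. [CCLLNV] gives ratio $1.3865+\varepsilon$, by García-Soriano and Schohn [GS].
- **Controlled negative weights.** The separation oracle of [GS] extends to weights bounded both above and below. Fan, Lee and Lee [FLL] obtain ratio $2+\varepsilon$ for weights that form a pseudometric.
- **Unit weights with hard constraints.** Cao and Xu [CX2] obtain ratio $2+\varepsilon$, improving on [AKV].

Under the UGC, unweighted cluster deletion is NP-hard to approximate within any factor below $2$ [CX1, AKV]. This lower bound applies to $\alpha$-instances for every $\alpha\le1$. It also prevents the known approximation schemes for the cluster LP from extending to unbounded negative weights (see [CX2]). A proof of the UGC has been announced [O]; our algorithms do not depend on it.

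### New results

Let $\alpha,\varepsilon\in(0,1]$. Below, $\mathrm{poly}(n)$ is a polynomial in the input length whose degree does not depend on $\alpha$ or $\varepsilon$.

**Theorem 1.** There is a Las Vegas algorithm that, given an $\alpha$-instance, returns a clustering of cost at most $(2.04+\varepsilon)\mathrm{OPT}$. For weighted cluster deletion the cost is at most $(2+\varepsilon)\mathrm{OPT}$. The expected running time is $2^{2^{\mathrm{poly}(1/(\alpha\varepsilon))}}\mathrm{poly}(n)$.

**Theorem 2.** There is a deterministic $(4+\varepsilon)$-approximation for $\alpha$-instances with running time $2^{\mathrm{poly}(1/(\alpha\varepsilon))}\mathrm{poly}(n)$.

**Theorem 3.** Suppose $V=V_1\sqcup V_2$, pairs within a side have both weights zero, and all cross pairs satisfy $w^+_{uv}+w^-_{uv}\ge\alpha$. Then ratio $3+\varepsilon$ is achievable in the time of Theorem 1, and ratio $4+\varepsilon$ in the time of Theorem 2.

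Under the UGC, Theorem 1 determines the approximability of the model to within 2% for every fixed $\alpha$. It determines that of weighted cluster deletion exactly.

Theorem 2 answers the question of [JKMM], reading "exponential" as $2^{\mathrm{poly}(1/\alpha)}$. It gives a constant ratio in polynomial time even for $1/\alpha\le(\log n)^c$, where $c>0$ is an absolute constant. A superpolynomial dependence on $1/\alpha$ is necessary under the UGC, by the reduction from general weights in [JKMM].

We do not know whether $2.04$ can be lowered to $2$ in general.

### The ideas

The proof rests on two observations.

1. Positive pairs of metric-LP length above $1/2-\varepsilon$ can be cut at a loss of roughly a factor $2$. After nearly perfect clusters are removed, the remaining positive pairs form, approximately, a blow-up of a bounded-degree graph.
2. Suppose two vertices have the same positive weights to all others and the optimum separates them. Then the optimum cuts at least half of those weights, so making both vertices singletons loses only a factor $2$. Hence, if an optimal cluster contains a fraction $t$ of a class of such twins, it suffices to keep a fraction $2t-1$. This is exactly what the vertex-cover LP can deliver, whatever the negative weights are.

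We also use several existing ideas. Removing nearly perfect clusters to make additive errors affordable, and using round-or-cut, follow [CLLN]. Weak regularity is from [FK] and was applied to the cluster LP in [GS]. Thresholding at $1/2$ goes back to [NT]. Our final rounding adds deadlines to the rounding of [KT, CCLLNV]. Section 6 adapts the cluster-insertion local search of [CLPTYZ].

**Conventions.** We assume $\varepsilon\le1/10$ and prove ratios of the form $\rho+O(\varepsilon)$, with absolute constants. We write $t_+=\max(t,0)$ and set $0\cdot\infty=0$. In a linear program, an infinite weight means that the corresponding term is constrained to vanish. Sums over $uv$ range over unordered pairs of distinct vertices.

## 2. Reduction to an additive problem

A *core instance* $(J,H,M)$ consists of:

- an instance $J$ on a vertex set $U$, with no lower bound on the weights;
- a graph $H$ on $U$ that has a loop at every vertex and contains every pair with $w^+>0$;
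- a number $M$ with $\sum_{p\in U}|N(N(p))|\le M$, where $N$ denotes the neighbourhood in $H$.

In particular, the total positive weight of $J$ is at most $M/2$. A clustering $\mathcal T$ of $U$ is *$M$-small* if $\sum_{T\in\mathcal T}|T|^2\le M$.

**Proposition 4.** Given a core instance and $\gamma\in(0,1)$, one can find a clustering $\mathcal C$ such that, for every $M$-small $\mathcal T$,

$$\mathrm{cost}_J(\mathcal C)\le\rho\cdot\mathrm{cost}_J(\mathcal T)+\gamma M.$$

This can be done:

- **(a)** with $\rho=2.04$, or with $\rho=2$ if all $w^-\in\{0,\infty\}$, in expected time $2^{2^{\mathrm{poly}(1/\gamma)}}\mathrm{poly}(n)$;
- **(b)** with $\rho=4$, deterministically, in time $2^{\mathrm{poly}(1/\gamma)}\mathrm{poly}(n)$.

Sections 3–6 prove this proposition. We first deduce Theorems 1 and 2 from it.

If $\mathrm{OPT}=0$, the components of the graph $\{uv:w^+_{uv}>0\}$ are optimal. Otherwise, by trying polynomially many values and keeping the best output, we may assume that we know $L$ with $\mathrm{OPT}\le L\le(1+\varepsilon)\mathrm{OPT}$. Put

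$$\mathrm{lp}(x)=\sum_{uv}\big(w^+_{uv}x_{uv}+w^-_{uv}(1-x_{uv})\big),\qquad M=\frac{16L}{\alpha^2\varepsilon^3}.$$

Let $Q$ be the polytope of $[0,1]$-valued pseudometrics $x$ on $V$ with $\mathrm{lp}(x)\le L$. Fix an optimal clustering. Its separation indicator $x^*$ lies in $Q$.

**Lemma 5 (peeling).** Given $x\in Q$, one can find in polynomial time a set $U\subseteq V$ and a clustering of $V\setminus U$ with the following properties.

1. The pairs not contained in $U$ cost, in total, at most $2+O(\varepsilon)$ times their contribution to $\mathrm{lp}(x)$. Pairs between $U$ and $V\setminus U$ count as separated.
2. At most $M/2$ ordered pairs $(u,v)\in U^2$, including the diagonal, have $x_{uv}<1-\varepsilon$.
3. The restriction of the optimal clustering to $U$ is $M$-small.

*Proof.* Start with $U=V$. For $p\in U$ let

$$A_p=\{v\in U:x_{pv}\le\varepsilon/2\},\qquad B_p=\{v\in U:\varepsilon\le x_{pv}<1-\varepsilon\}.$$

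Suppose some $p$ has $|B_p|\le\alpha\varepsilon^2|A_p|$. Let $Z=\{v\in U:x_{pv}<1/2\}$ and choose $\theta$ uniformly from $[\varepsilon,1/2]$. Make $\{v\in Z:x_{pv}<\theta\}$ a cluster, make the other vertices of $Z$ singletons, and remove $Z$ from $U$.

Consider a pair $uv$ in the old $U$ that meets $Z$, with $x_{pu}\le x_{pv}$. Since $x_{uv}\le2x_{pv}$, the pair is joined with probability at most

$$\frac{(1/2-x_{pv})_+}{1/2-\varepsilon}\le\frac{1-x_{uv}}{1-2\varepsilon}.$$

For separation there are three cases.

- If $x_{pu}<\varepsilon$, the pair is separated with probability at most $(x_{pv}-\varepsilon)_+/(1/2-\varepsilon)\le x_{uv}/(1/2-\varepsilon)$.
- If $x_{pv}\ge1-\varepsilon$, then $x_{uv}\ge1/2-\varepsilon$, so the same final bound holds.
- Otherwise $u,v\in B_p$. These pairs have total positive weight at most $|B_p|^2/2\le\alpha\varepsilon^2|A_p||B_p|/2$.

Every pair in $A_p\times B_p$ meets $Z$ and has length in $[\varepsilon/2,1-\varepsilon/2]$, so it contributes at least $\alpha\varepsilon/2$ to $\mathrm{lp}(x)$. The expected cost of the pairs meeting $Z$ is therefore at most $\frac2{1-2\varepsilon}+\varepsilon$ times their LP contribution. Take the best of the at most $n$ possible outcomes, and repeat while a suitable $p$ exists. This gives property 1.

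At most $4L/(\alpha\varepsilon)$ ordered pairs have $\varepsilon/2<x_{uv}<1-\varepsilon$. At termination, $|A_p|<|B_p|/(\alpha\varepsilon^2)$ for all $p\in U$. So at most $4L/(\alpha^2\varepsilon^3)$ ordered pairs in $U$ have $x_{uv}\le\varepsilon/2$. This gives property 2.

A pair with $x_{uv}\ge1-\varepsilon$ that lies inside an optimal cluster contributes at least $\alpha/2$ to $\mathrm{lp}(x)+\mathrm{OPT}\le2L$. There are at most $8L/\alpha\le M/2$ such ordered pairs. With property 2, this gives property 3. ∎

*Proof of Theorems 1 and 2.* Given $x\in Q$, apply Lemma 5. Let $H$ consist of the loops and the pairs in $U$ with $x_{uv}\le1/2-\varepsilon$. Let $J$ be the instance on $U$ obtained by setting $w^+$ to zero outside $H$.

Vertices with a common neighbour in $H$ are at distance at most $1-2\varepsilon$. So $(J,H,M)$ is a core instance by property 2. Apply Proposition 4 with $\gamma=\varepsilon L/M=\alpha^2\varepsilon^4/16$ to obtain $\mathcal C$.

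Write $\mathrm{lp}_J$ for the LP objective of $J$. By property 3, the linear inequality

$$\rho\cdot\mathrm{lp}_J(x')\ge\mathrm{cost}_J(\mathcal C)-\varepsilon L\tag{1}$$

holds at $x'=x^*$.

Suppose (1) also holds at $x'=x$. Output $\mathcal C$ together with the clustering of $V\setminus U$. Each positive weight omitted from $J$ is at most $2/(1-2\varepsilon)$ times its LP term $w^+_{uv}x_{uv}$. By property 1, inequality (1), and $\rho\ge2$, the total cost is at most

$$(\rho+O(\varepsilon))\,\mathrm{lp}(x)+\varepsilon L\le(\rho+O(\varepsilon))\,\mathrm{OPT}.$$

To find such an $x$, run the ellipsoid method. For a query outside $Q$, return a violated constraint of $Q$. For a query in $Q$, return (1) if it is violated, and accept otherwise.

The returned inequalities have polynomial encoding length, independently of the query. So after polynomially many queries, either a query is accepted or the returned inequalities have no common solution [GLS, Chapter 6]. The latter is impossible because $x^*$ satisfies them all. ∎

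## 3. A bounded-degree graph of blocks

Fix a core instance and put

$$\delta=\gamma/30,\qquad\Delta=2\delta^{-5},\qquad\eta=\delta/\Delta^2,\qquad D=\lceil2\eta^{-2}\rceil.$$

**Lemma 6.** In polynomial time one can partition $U$ into *blocks* and define a symmetric adjacency relation $\sim$ on blocks, with loops allowed, such that the following hold.

1. All but $4\delta M$ non-loop edges of $H$ join adjacent blocks. Call the edges that do *retained*.
2. Each block has at most $D$ neighbours, and $\sum_{K\sim K'}|K||K'|\le DM$. The sum is over ordered pairs.
3. Every $M$-small clustering $\mathcal T$ has a refinement $\mathcal T'$ that cuts at most $2\delta M$ additional retained edges. The blocks meeting any one cluster of $\mathcal T'$ form a connected set of at most $D$ blocks. Each block meets at most $D$ nonsingleton clusters of $\mathcal T'$.

*Proof.* **Blocks.** Let $s_p=|N(N(p))|$. While some vertex $p$, assigned or not, has a nonempty set of at least $\delta s_p$ unassigned neighbours, make those neighbours a block $K$. At termination, at most $\sum_p\delta s_p\le\delta M$ edges have an unassigned endpoint. Make each unassigned vertex a block with no neighbours. The estimates below concern the other blocks.

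A block $K$ created by $p$ has $|N(K)|\le s_p\le|K|/\delta$. Any two of its vertices have the common neighbour $p$, so $\sum_K|K|^2\le M$. Hence

$$\sum_K|K||N(K)|\le M/\delta.\tag{2}$$

**Adjacency.** Let $e(K,K')$ count the ordered edges $(u,v)\in K\times K'$. Declare $K\sim K'$ when

$$e(K,K')\ge\tfrac12\delta^4|K||K'|.$$

Call an ordered edge $(u,v)\in K\times K'$ *weak* if $v$ has fewer than $\delta^2|K|$ neighbours in $K$, or $u$ has fewer than $\delta^2|K'|$ neighbours in $K'$. By (2), there are at most $2\delta M$ weak ordered edges.

If $K\not\sim K'$, the number of non-weak edges in $K\times K'$ is at most

$$\frac{e(K,K')}{\delta^2|K|}\cdot\frac{e(K,K')}{\delta^2|K'|}\le\frac{e(K,K')}2.$$

So nonadjacent pairs of blocks carry at most $4\delta M$ ordered edges. In total, at most $3\delta M$ unordered non-loop edges are lost. This proves part 1.

Let $\mu(K)=\sum_{K'\sim K}|K'|$. If $K'\sim K$, then $|K'\cap N(K)|\ge\delta^4|K'|/2$. Therefore

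$$\mu(K)\le2\delta^{-4}|N(K)|.\tag{3}$$

In particular $\mu(K)\le\Delta|K|$. For $K'\sim K$, symmetry gives $|K|\le\mu(K')\le\Delta|K'|$. Thus

$$\sum_K|K|\mu(K)\le\Delta M,\qquad\mu(K)\le\Delta^2|K'|\quad\text{whenever }K\sim K'.\tag{4}$$

The second inequality bounds the degree by $\Delta^2$. This proves part 2.

**Refinement.** For a cluster $T\in\mathcal T$ and a block $K$, make the vertices of $T\cap K$ singletons if

$$\text{(i) }|T\cap K|<\eta|K|\qquad\text{or}\qquad\text{(ii) }|K|<\eta|T|.$$

The number of retained edges newly cut by rule (i) is at most

$$\sum_{K\sim K'}\sum_T\eta|K||T\cap K'|\le\eta\Delta M\le\delta M.$$

For rule (ii), suppose $u\in T$ has a retained edge into a block $K$ with $|K|<\eta|T|$. By (4), $u$ has at most $\Delta^2|K|<\delta|T|$ retained edges altogether. So rule (ii) newly cuts at most $\delta\sum_T|T|^2\le\delta M$ retained edges.

What remains of $T$ meets only blocks with $|T\cap K|\ge\eta|K|\ge\eta^2|T|$. It therefore meets at most $\eta^{-2}$ blocks, and each block meets at most $\eta^{-1}$ remainders. Finally, split each remainder according to the connected components of the set of blocks it meets. This cuts no retained edge and proves part 3. ∎

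A *region* is the union of a connected set of at most $D$ blocks. There are at most $n\cdot2^{\mathrm{poly}(D)}$ regions.

In Sections 4–6 we set $w^+$ to zero on all edges that are not retained. Restoring them adds at most $4\delta M$ to the cost of any clustering. For the analysis, fix an $M$-small clustering $\mathcal T$ of finite cost and its refinement $\mathcal T'$. Refining does not increase the negative cost, so

$$\mathrm{cost}(\mathcal T')\le\mathrm{cost}_J(\mathcal T)+2\delta M.\tag{5}$$

## 4. Classes of approximate twins

We use the following theorem of Alon and Naor [AN]. There is an absolute constant $c_0\in(0,1]$ and a deterministic polynomial-time algorithm that, given a matrix $E$, finds sign vectors $f,h$ with

$$f^{\top}Eh\ge c_0\max_{\|a\|_\infty,\|b\|_\infty\le1}|a^{\top}Eb|.$$

Let $W$ be the symmetric matrix of positive weights, with zero diagonal. Put $\zeta=\delta/D^2$ and $\kappa=c_0\zeta$.

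For each ordered pair $K\sim K'$, start with $E=W[K,K']$. While the algorithm returns $f,h$ with $f^{\top}Eh\ge\kappa|K||K'|$, subtract $\kappa fh^{\top}$ from $E$. Each step lowers $\|E\|_F^2$ by at least $\kappa^2|K||K'|$, so there are at most $\kappa^{-2}$ steps. We obtain a Frieze–Kannan decomposition

$$W[K,K']=\kappa\sum_jf_jh_j^{\top}+E,\qquad|a^{\top}Eb|\le\zeta|K||K'|\quad\text{for }\|a\|_\infty,\|b\|_\infty\le1.\tag{6}$$

Each block carries at most $2D\kappa^{-2}$ of these sign vectors. Partition it into *classes* on which all of them are constant. A block has at most $2^{\mathrm{poly}(1/\delta)}$ classes.

For $a\in\mathbb R^U$, let $\bar a$ be obtained by averaging $a$ on each class. Write

$$w(a)=\tfrac12a^{\top}Wa=\sum_{uv}w^+_{uv}a(u)a(v).$$

**Lemma 7.** If $(a_T)$ is a finite family of nonnegative vectors with $\sum_Ta_T\le1$ pointwise, then

$$\Big|\sum_Tw(a_T)-\sum_Tw(\bar a_T)\Big|\le\delta M.$$

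*Proof.* Let $a\in[-1,1]^U$. The rank-one terms of (6) take the same values at $a$ and at $\bar a$. Hence $|w(a)-w(\bar a)|\le\zeta DM\le\delta M$. Apply this to $a=\sum_T\pm a_T$, with independent uniform signs, and take expectations. ∎

The classes do not depend on the negative weights, which remain arbitrary.

## 5. Proof of Proposition 4(a)

### 5.1 Candidate clusters

A *profile* is a vector $g\in[0,1]^U$ that is constant on classes, takes values that are multiples of $\zeta$, and is supported in a region. There are at most $n\cdot2^{2^{\mathrm{poly}(1/\delta)}}$ profiles.

For each profile $g$, with support $P$, solve the linear program

$$\min\sum_{uv\subseteq P}w^-_{uv}(m_u+m_v-1)_+\quad\text{subject to}\quad m\in[0,1]^P,\quad\bar m\ge\frac{1+g}2\text{ on }P.\tag{7}$$

Discard $g$ if the value is infinite. Otherwise the vector $(2m-1)_+$ has class averages at least $g$. Scale it down on each class and extend it by zero, to obtain a vector $\xi^g$ with class averages exactly $g$. For $u,v\in P$,

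$$\min(\xi^g(u),\xi^g(v))\le(m_u+m_v-1)_+.\tag{8}$$

Let $\mathcal F$ consist of all nonempty level sets $\{v:\xi^g(v)>\theta\}$ with $\theta\in[0,1]$. Each profile contributes at most $n$ sets.

For variables $z_S\ge0$, $S\in\mathcal F$, define

$$c_v=\sum_{S\ni v}z_S,\qquad y_{uv}=\sum_{S\ni u,v}z_S,\qquad\ell_{uv}=\max(1,\ c_u+c_v-y_{uv})-y_{uv}.$$

Solve the linear program

$$\Lambda=\min\Big\{\sum_{uv}w^+_{uv}\ell_{uv}+2\sum_{uv}w^-_{uv}y_{uv}\ :\ z\ge0,\ \ c_v\le1\text{ for all }v\Big\}.\tag{9}$$

### 5.2 The value of the linear program

**Lemma 8.** $\Lambda\le2\,\mathrm{cost}(\mathcal T')+7\delta M$.

*Proof.* For $T\in\mathcal T'$, let $t_T=\overline{\mathbf 1_T}$. Thus $t_T(v)$ is the fraction of the class of $v$ that lies in $T$. Put $g_T=(2t_T-1)_+$, and obtain $g'_T$ by rounding $g_T$ down to multiples of $\zeta$.

Each $g'_T$ is a profile, by Lemma 6. The vectors $g_T$ have disjoint supports, since at most one cluster contains a strict majority of a class.

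The restriction of $\mathbf 1_T$ is feasible in (7) for the profile $g'_T$. So $\xi_T:=\xi^{g'_T}$ exists, and (8) gives

$$\sum_{uv}w^-_{uv}\min(\xi_T(u),\xi_T(v))\le\sum_{uv\subseteq T}w^-_{uv}.\tag{10}$$

With $\theta$ uniform in $[0,1]$, define

$$z_S=\sum_T\Pr\big[\{v:\xi_T(v)>\theta\}=S\big].$$

Then $c_v=\sum_T\xi_T(v)\le1$, because the supports are disjoint. Also $y_{uv}=\sum_T\min(\xi_T(u),\xi_T(v))$. By (10), the negative term of (9) is at most twice the negative cost of $\mathcal T'$.

It remains to bound the positive term. For a family $a=(a_T)$, put

$$\sigma_{uv}(a)=2\sum_Ta_T(u)a_T(v)-\Big(\sum_Ta_T(u)\Big)\Big(\sum_Ta_T(v)\Big),$$

$$\Psi(a)=\sum_{uv}w^+_{uv}\big(1-\sigma_{uv}(a)\big).$$

For the family $(\mathbf 1_T)$, the value of $\Psi$ is twice the positive cost of $\mathcal T'$. We compare our solution with this value in four steps.

*Step 1: $\ell_{uv}\le1-\sigma_{uv}(\xi)$.* If $u$ and $v$ lie in the support of the same $\xi_T$, then

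$$\ell_{uv}=1-\min(c_u,c_v)\le1-c_uc_v=1-\sigma_{uv}(\xi).$$

Otherwise $y_{uv}=0$, and

$$\ell_{uv}=\max(1,c_u+c_v)\le1+c_uc_v=1-\sigma_{uv}(\xi).$$

*Step 2: averaging changes $\Psi$ by at most $3\delta M$.* Up to an additive constant, $\Psi(a)=w(\sum_Ta_T)-2\sum_Tw(a_T)$. Apply Lemma 7 to the family and to its sum. This gives

$$\Psi(\xi)\le\Psi(g')+3\delta M,\qquad\Psi(t)\le\Psi((\mathbf 1_T))+3\delta M.$$

*Step 3: $\Psi(g')\le\Psi(g)+\delta M$.* Because the supports are disjoint, $\sigma_{uv}(g)$ is, up to sign, a product of two entries of the family. Rounding changes it by at most $2\zeta$. The total positive weight is at most $M/2$.

*Step 4: $\Psi(g)\le\Psi(t)$.* We show that $\sigma_{uv}(t)\le\sigma_{uv}(g)$ for every pair. Note that $\sigma_{uv}(t)=2\sum_Tt_T(u)t_T(v)-1$.

If the class of $u$ or of $v$ has no strict majority cluster, then $\sigma_{uv}(t)\le0=\sigma_{uv}(g)$.

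Otherwise, let the majority clusters be $T_u$ and $T_v$, with fractions $a,b>1/2$. Every $T\ne T_u$ has $t_T(u)\le1-a$, so

$$\sigma_{uv}(t)\le2\big[a\,t_{T_u}(v)+(1-a)(1-t_{T_u}(v))\big]-1=(2a-1)(2t_{T_u}(v)-1).$$

If $T_u=T_v$, the right side is $(2a-1)(2b-1)=\sigma_{uv}(g)$. If $T_u\ne T_v$, then $t_{T_u}(v)\le1-b$, so the right side is at most $-(2a-1)(2b-1)=\sigma_{uv}(g)$.

The four steps give $\sum_{uv}w^+_{uv}\ell_{uv}\le\Psi((\mathbf 1_T))+7\delta M$, as required. ∎

### 5.3 Rounding with deadlines

A solution of (9) may cover a vertex only slightly. Waiting until such a vertex is covered would magnify its negative costs, so we give it a deadline.

**Lemma 9.** An optimal solution of (9) can be rounded to a clustering of expected cost at most $1.02\Lambda$. If all $w^-\in\{0,\infty\}$, it can be rounded with expected cost at most $\Lambda$.

*Proof.* Let $\rho=2.04$. Define

$$\tau(c)=-\frac{\ln(1-\rho c)}c=\sum_{k\ge1}\frac{\rho^kc^{k-1}}k\qquad(0<c<1/\rho),$$

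and $\tau(c)=\infty$ for $c\ge1/\rho$. This function is nondecreasing.

Give each set $S$ with $z_S>0$ an independent exponential clock of rate $z_S$. A vertex $v$ selects the first set containing it to ring, provided that this happens before time $\tau(c_v)$. Vertices that select the same set form a cluster. All other vertices, including those with $c_v=0$, are singletons.

Fix a pair $uv$ and write $y=y_{uv}$, $\ell=\ell_{uv}$. We show that the pair is joined with probability at most $2.04y$, and separated with probability at most $1.02\ell$. If $y=0$, the pair is never joined and $\ell\ge1$, so both claims hold.

Assume $y>0$. Put $c=\min(c_u,c_v)$, $r=c_u+c_v-y$ and $\tau=\tau(c)$. Then $y\le c\le r$. The pair is joined exactly when the first set meeting it contains both vertices and rings before time $\tau$. This has probability

$$\pi=y\,\frac{1-e^{-r\tau}}r.$$

The fraction is decreasing in $r$. Hence $\pi\le y(1-e^{-c\tau})/c\le\rho y$.

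For separation, let $r'=\max(1,r)$, so that $\ell=r'-y$. The same monotonicity gives $\pi\ge y/r'-ye^{-\tau}$. Therefore

$$1-\pi\le\ell+ce^{-\tau}.$$

Since $\ell\ge1-c$, it suffices to prove $ce^{-\tau(c)}\le0.02(1-c)$. This is trivial for $c\ge1/\rho$.

On $(0,1/\rho)\subset(0,1/2)$, consider

$$\phi(c)=\ln\frac c{1-c}-\tau(c).$$

The first term is concave on this interval, and $\tau$ is convex by its power series. So $\phi$ is concave. At $c=1/4$,

$$e^{\phi(1/4)}=\frac{0.49^4}3<0.0193,\qquad\phi'(1/4)=\frac{16}3-\frac{8.16}{0.49}-16\ln0.49\in(0.09,\ 0.1).$$

The tangent at $1/4$ gives $e^{\phi(c)}<0.0193\,e^{0.025}<0.02$. Summing over pairs gives expected cost at most $1.02\Lambda$.

If all $w^-\in\{0,\infty\}$, set every deadline to $\infty$. Then $1-\pi\le\ell$. Pairs with $w^-=\infty$ have $y=0$ and are never joined. ∎

The solution $z=0$ shows that $\Lambda\le M$. Repeat the rounding until its cost is at most $1.02\Lambda+\delta M$. By Markov's inequality this takes $O(1/\delta)$ trials in expectation. Simulating the clocks to polynomially many bits suffices.

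Now restore the dropped edges. Lemma 8 and (5) bound the final cost by

$$1.02\big(2\,\mathrm{cost}_J(\mathcal T)+11\delta M\big)+5\delta M\le2.04\,\mathrm{cost}_J(\mathcal T)+\gamma M.$$

For cluster deletion, replace $1.02$ by $1$ throughout. This proves Proposition 4(a). ∎

## 6. Proof of Proposition 4(b)

We use local search, which avoids enumerating profiles. Let $\mathcal C$ be the current clustering. Let $q_v$ be half the cost that $\mathcal C$ pays on pairs containing $v$, so that $\sum_vq_v=\mathrm{cost}(\mathcal C)$. For $m\in[0,1]^U$, define

$$\Phi(m)=2\sum_{uv}w^+_{uv}(m_u+m_v-2m_um_v)+\sum_{uv}w^-_{uv}(m_u+m_v-1)_+-\sum_vq_vm_v.$$

**Lemma 10.** Given $m$, one can find in polynomial time a clustering of cost at most $\mathrm{cost}(\mathcal C)+\Phi(m)$.

*Proof.* Choose $\theta$ uniformly from $[0,1]$. Remove $Z=\{v:m_v>\theta\}$ from the current clusters. Make its subset $S=\{v:2m_v-1>\theta\}$ a new cluster, and make the vertices of $Z\setminus S$ singletons.

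Only pairs meeting $Z$ change. Their old cost is at least $\sum_{v\in Z}q_v$, which has expectation $\sum_vq_vm_v$.

Consider a pair whose values of $m$ are $a\ge b$. It lies in $S$ with probability $(2b-1)_+\le(a+b-1)_+$. It meets $Z$ and is separated with probability

$$a-(2b-1)_+\le2(a+b-2ab).$$

Indeed, the right side minus the left side equals $a(1-2b)+2b(1-a)$ when $b\le1/2$, and $(1-a)(4b-1)$ when $b\ge1/2$.

So the expected change in cost is at most $\Phi(m)$. Try all $O(n)$ outcomes. ∎

The only nonconvex term of $\Phi$ is $-4w(m)$. We make it nearly constant by enumeration.

Fix a region $R$ and consider vectors $m$ supported in $R$. For each sign vector $f$ from (6) carried by a block $K\subseteq R$, divide the range of $f^{\top}m|_K$ into intervals of length at most $\kappa^2|K|$. Choosing one interval for each $f$ defines a polytope, which we call a *cell*. There are $2^{\mathrm{poly}(1/\delta)}$ cells per region.

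Within a cell, the rank-one terms of (6) for a pair $K\sim K'$ vary in total by at most $2\kappa|K||K'|$. The error term varies by at most $2\zeta|K||K'|$. Hence $4w(m)$ varies by at most

$$\mathrm{err}(R)=8\zeta\sum_{\substack{K\sim K'\\K,K'\subseteq R}}|K||K'|.$$

Minimizing the remaining terms of $\Phi$ over the cell is a linear program. Its solution minimizes $\Phi$ on the cell up to $\mathrm{err}(R)$.

Our candidates are these solutions, over all regions and cells, together with the indicators of single vertices. For each nonsingleton $T\in\mathcal T'$, consider the region formed by the blocks meeting $T$, and a cell containing $\mathbf 1_T$. By Lemma 6, each block occurs in at most $D$ of these regions. Their errors therefore sum to at most $8\zeta D^2M=8\delta M$.

So there are candidates $m_T$, one for each $T\in\mathcal T'$, with

$$\sum_T\Phi(m_T)\le\sum_T\Phi(\mathbf 1_T)+8\delta M\le4\,\mathrm{cost}(\mathcal T')-\mathrm{cost}(\mathcal C)+8\delta M.$$

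Start with all singletons, which cost at most $M$. While some candidate has $\Phi(m)\le-\delta M/n$, apply Lemma 10 and recompute the candidates. There are at most $n/\delta$ iterations. At termination,

$$\mathrm{cost}(\mathcal C)\le4\,\mathrm{cost}(\mathcal T')+9\delta M.$$

By (5), after restoring the dropped edges the cost is at most $4\,\mathrm{cost}_J(\mathcal T)+21\delta M$. Since $21\delta\le\gamma$, this proves Proposition 4(b). ∎

## 7. Complete bipartite graphs

We prove Theorem 3. Sections 4–6 use only the conclusions of Lemma 6 and the bound $M/2$ on the total positive weight. We re-establish these in the bipartite setting. The pseudometric $x$ is still defined on all pairs. A clustering is now called $M$-small if

$$\sum_T2|T\cap V_1||T\cap V_2|\le M.$$

**Peeling.** In Lemma 5, use only pivots $p\in V_1$, and peel when

$$|B_p\cap V_2|\le\alpha\varepsilon^2|A_p\cap V_2|.$$

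The positive weight inside $B_p$ is then at most $\alpha\varepsilon^2|B_p\cap V_1||A_p\cap V_2|$. This is at most $2\varepsilon$ times the LP contribution of the pairs in $(B_p\cap V_1)\times(A_p\cap V_2)$. The rest of the proof is unchanged, with only cross pairs counted in properties 2 and 3.

**The graph $H$.** Let $H$ consist of the cross pairs in $U$ with $x_{uv}\le1/3-\varepsilon$, without loops. Omitting the other positive weights loses a factor $3/(1-3\varepsilon)$ against their LP terms.

Put $s_p=|N(N(N(p)))|$. The ends of a three-step walk form a cross pair of length at most $1-3\varepsilon$, so $\sum_ps_p\le M$. Since $N(p)\subseteq N(N(N(p)))$, the total positive weight is at most $M/2$.

**Blocks.** Build blocks as in Lemma 6, using the new $s_p$. Each block lies in one side and satisfies $|N(N(K))|\le|K|/\delta$. Every pair in $K\times N(K)$ is joined by a three-step walk through the vertex that created $K$. Hence

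$$\sum_K|K||N(K)|\le M,$$

and in particular (2) holds.

For adjacency, impose the density condition as before, and also require

$$|K'|\ge\delta^2|N(K)|\qquad\text{and}\qquad|K|\ge\delta^2|N(K')|.$$

Suppose $u\in K$ has a neighbour in a block $K'$ with $|K'|<\delta^2|N(K)|$. Then $N(u)\subseteq N(N(K'))$, so $|N(u)|<\delta|N(K)|$. The new requirement therefore loses at most $\delta\sum_K|K||N(K)|\le\delta M$ further edges, for a total of at most $4\delta M$.

Inequality (3) still holds. It gives $\sum_K|K|\mu(K)\le2\delta^{-4}M$, and $\mu(K)\le2\delta^{-6}|K'|$ for $K\sim K'$. So (4) holds too.

**Refinement.** In rule (ii), replace $|T|$ by the number of vertices of $T$ on the side containing $K$. The same argument bounds the loss from this rule by

$$\delta\sum_T2|T\cap V_1||T\cap V_2|\le\delta M.$$

Each remainder meets at most $\eta^{-2}$ blocks on each side, and so at most $D$ in total.

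All conclusions of Lemma 6 now hold, and hence so does the guarantee of Proposition 4. The ellipsoid argument of Section 2 gives ratio $\max(3,\rho)+O(\varepsilon)$. Taking $\rho=2.04$ and $\rho=4$ proves Theorem 3. ∎
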